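# Infinitary Confluence of the Lambda Calculus on Cyclic Term Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazy evaluation combines higher-order functions, cyclic sharing and infinite data. Infinitary term graph rewriting has so far been confined to first-order systems, while λ-calculi that reduce freely on cyclic graphs are known to lose confluence. We show that admitting limits of reductions restores confluence, and does so up to graph isomorphism.

We consider β-reduction and pattern matching on finite and infinite term graphs with explicit scopes, with no restriction on cycles or on the choice of redexes. Under strong partial order convergence, every graph has exactly one normal form, reachable from all its reducts. If nodes without weak head normal form may be deleted, the same holds under weak and strong convergence, both metric and order-theoretic, and the normal form is independent of the mode. These normal forms refine Berarducci and Lévy–Longo trees by recording sharing. We also show that weakly metrically convergent reductions to a finite graph can be compressed to finite length, and that the rigid partial order on term graphs does not yield unique normal forms.

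## 1. Introduction

A lazy functional program may never terminate and still produce a definite result. This result is a graph rather than a tree, since evaluation shares arguments instead of copying them. Its shape is observable as the memory that the result occupies.

One would like the result to be independent of the order of evaluation, even if we reduce inside recursive function definitions, as a compiler does when it inlines them. For terms this is the confluence theorem of the infinitary λ-calculus [12], which says nothing about sharing. For cyclic graphs and finite reductions it is false [3].

Bahr [4] proposed to equip term graphs with modes of convergence in order to treat sharing and infinite results in one calculus. His main motivation was lazy evaluation, and he named higher-order rewriting as an ingredient still missing. In this paper we supply that ingredient for the λ-calculus with `letrec`, constructors and pattern matching, and we prove the resulting calculus confluent.

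### 1.1. Motivation

The following program is a productive variant of the counterexample of Ariola and Klop [3]:

$$\mathsf{letrec}\;\; f=\lambda x.\; x :: g\,(s(x)),\quad g=\lambda y.\; y :: f\,(s(y))\;\;\mathsf{in}\; f .$$

If we contract the call in the body of $f$, then $f$ calls itself after producing two list cells. Every further step doubles this number, so it stays even. If we instead contract the call in the body of $g$, then $g$ calls itself after two cells, while $f$ produces one cell and calls $g$. From then on, the number of cells in the body of $f$ stays odd. Hence the two reducts have no common finite reduct.

Both, however, converge to

$$\lambda x.\; x :: s(x) :: s(s(x)) :: \dots,$$

and in both limits each element is a single $s$-node that points to the previous element. The two limits are thus the same *graph*. We shall show that this is no accident.

### 1.2. Contributions & Related Work

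#### 1.2.1. Contributions

1. We show that the calculus is confluent and normalising up to isomorphism under strong partial order convergence (Theorem 5.2). No additional rule and no side condition is needed.
2. We show that, with a rule that deletes meaningless nodes, the calculus is confluent and normalising under all four combinations of weak or strong with metric or partial order convergence (Theorem 5.3). The normal form is the same in all cases, even if the modes are mixed within one reduction.
3. We compress weakly metrically convergent reductions that end in a finite graph to finite reductions (Theorem 6.2). This is, for our calculus, the property asked for in [4, §9.3].
4. We show that the normal forms unravel to the Berarducci and Lévy–Longo trees (Theorem 7.1).
5. We show that deletion is necessary for weak partial order convergence, and that the rigid partial order of [4] does not give unique normal forms (Section 8).

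#### 1.2.2. Related Work

Graph reduction for the λ-calculus goes back to Wadsworth [17]. Ariola and Klop [3] discovered that it loses confluence on cyclic graphs, and recovered confluence by restricting the calculus. Ariola and Blom [1, 2] instead weakened confluence to *skew confluence*. This gives a unique infinite normal form as the limit of the approximations of finite reducts, but that form lies outside the rewrite relation. Schmidt-Schauß [16] justifies copying in calculi with `letrec` by passing to infinite trees.

The modes of convergence that we use are due to Bahr [4, 5]. He proved soundness and completeness with respect to term rewriting [5], as well as a strip lemma and compression for strong convergence [6], all for first-order systems. For λ-terms without sharing, infinitary confluence is due to Kennaway et al. [12] and Berarducci [8], and in the partial order setting to Bahr [7].

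Our graphs are the scoped graphs of [1], presented much as in Grabmayer and Rochel [10]. The evaluator of Section 3 is a closure machine [13] that passes under binders as in [11]. Naming a copy by the calls that created it is in the spirit of Lévy's labels [14]. Deriving confluence from the invariance of a canonical normal form follows Czajka [9]. What is new here is that these names determine the sharing in the normal form, and that they survive both cyclic β-steps and limits.

### 1.3. Overview

Section 2 defines the calculus. Section 3 assigns two *normal graphs* to each graph, without reference to reduction. Sections 4 and 5 form the core of the paper: normal graphs are invariant under reduction, and they can be reached by reduction. Section 6 treats compression, Section 7 compares graphs with terms, and Section 8 gives counterexamples.

## 2. λ-Graphs & Their Reductions

### 2.1. λ-Graphs

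Our signature consists of a unary symbol $\lambda$, a nullary symbol $\mathsf{var}$, a binary symbol $@$, *constructors* of any finite arity, and *selectors* of positive finite arity. Free variables are treated as nullary constructors. We call $\lambda$ and the constructors *introductions*, and $@$ and the selectors *eliminators*.

For some pairs of a selector $s$ and a constructor $c$, a *result* is specified, which is either an argument of $s$ or an argument of $c$. In that case $s$ *matches* $c$. For instance, `head` selects an argument of $::$, and `case` selects one of its own branches. Moreover, $@$ matches $\lambda$.

A *term graph* is a rooted, possibly infinite graph in which each node $n$ carries a symbol and has successors $\mathsf{suc}_i(n)$ for $i$ below the arity of that symbol. Every node is reachable from the root. We allow edges to be missing, including the edge that points to the root. A missing edge stands for $\bot$, so sharing between occurrences of $\bot$ is not recorded.

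**Definition 2.1** (λ-graphs). A *block* of a term graph is either a $\lambda$-node or the symbol $\top$. A *λ-graph* is a term graph with a function $\mathsf{own}$ that assigns to each node a block, its *owner*, and that arranges the blocks in a tree with root $\top$. We write $b\sqsubseteq b'$ if $b$ is $b'$ or an ancestor of $b'$. We require:

- (S1) the root is owned by $\top$;
- (S2) if there is an edge from $n$ to $m$, then $\mathsf{own}(m)\sqsubseteq n$ if $n$ is a $\lambda$-node, and $\mathsf{own}(m)\sqsubseteq\mathsf{own}(n)$ otherwise;
- (S3) every $\mathsf{var}$-node is owned by a $\lambda$-node, which *binds* it.

The *scope* of a $\lambda$-node $v$ is the set of nodes $m$ with $v\sqsubseteq\mathsf{own}(m)$.

A program with `letrec` gives a λ-graph in which each node other than a variable is owned by the nearest enclosing abstraction. Other choices of owners express that subexpressions have been floated out of abstractions.

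A *position* is a path from the root, written as a sequence of successor indices. Two positions *alias* if they lead to the same node. The *level* of a node is the depth of its owner in the tree of blocks, and its *label* is the pair of its symbol and its level.

By (S1) and (S2), the blocks above the current node behave like a stack along any path. So the owner of a node of level $k>0$ is the last $\lambda$-node of level $k-1$ before it on any path from the root. Consequently, a λ-graph is determined up to isomorphism by its positions, their labels and their aliasing. We identify isomorphic graphs.

Two graphs *agree up to depth* $d$ if these data coincide for positions of length at most $d$. The *unravelling* $\mathcal U(g)$ is the λ-graph with the positions and labels of $g$ in which no two distinct positions alias.

### 2.2. Reduction Steps

**Definition 2.2** (pure steps). A *redex* is an eliminator node $n$ that matches its *head* $v=\mathsf{suc}_0(n)$. It is contracted as follows.

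1. If $n$ is a selector, the *target* $t$ is the successor of $n$ or $v$ that is specified as the result.
2. If $n$ is an application, let $a=\mathsf{suc}_1(n)$. Create a copy $m'$ of every node $m$ in the scope of $v$ that is not a variable bound by $v$. For each node $p$ of the original graph put
$$p^\circ=\begin{cases}a&\text{if $p$ is a variable bound by $v$},\\ p'&\text{if $p$ is copied},\\ p&\text{otherwise.}\end{cases}$$
The copy $m'$ has the symbol of $m$ and the successors $\mathsf{suc}_i(m)^\circ$. Its owner is $\mathsf{own}(n)$ if $\mathsf{own}(m)=v$, and $\mathsf{own}(m)'$ otherwise. The target is $t=\mathsf{suc}_0(v)^\circ$.
3. Redirect to $t$ every edge into $n$, including the root edge and edges from copies. If $t$ is undefined or $t=n$, delete these edges instead. Finally discard all unreachable nodes.

An edge whose new endpoint is undefined is missing. We call this a *pure step* that *acts at* $n$.

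The redex may itself lie in the scope of $v$, as in Section 1.1. In that case it is copied too.

The result is again a λ-graph. The assignment of owners to copies preserves $\sqsubseteq$, so (S2) holds for edges between copies. Any other edge from a copy ends in a node whose owner is $\sqsubseteq\mathsf{own}(n)$, and $\mathsf{own}(n)\sqsubseteq\mathsf{own}(m')$ for every copy $m'$. Redirection preserves (S1) and (S2) because $\mathsf{own}(t)\sqsubseteq\mathsf{own}(n)$. Owners of reachable nodes are reachable.

### 2.3. Modes of Convergence

Let $(g_\iota\to g_{\iota+1})_{\iota<\delta}$ be a sequence of steps of limit length, where step $\iota$ acts at $n_\iota$. "Eventually" means for all sufficiently large $\iota<\delta$.

A position $\pi$ is *steady* if each of its prefixes, including $\pi$, is eventually a position of $g_\iota$ with a constant label. It is *stable* if, in addition, eventually no prefix of $\pi$ leads to $n_\iota$.

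**Definition 2.3** (admissible limits). A λ-graph $g$ is an *admissible limit* of the sequence if

- (L1) every position of $g$ is steady and carries its eventual label;
- (L2) two positions of $g$ alias in $g$ iff they eventually alias in $g_\iota$;
- (L3) every stable position is a position of $g$.

A reduction $(g_\iota)_{\iota\le\delta}$ of any ordinal length is *admissible* if its graph at each limit ordinal is an admissible limit of the preceding steps.

There are four standard choices.

- The *weak p-limit* consists of all steady positions.
- The *strong p-limit* consists of all stable positions.
- The weak p-limit is a *weak m-limit* if, for every $d$, it eventually agrees with $g_\iota$ up to depth $d$.
- A weak m-limit is a *strong m-limit* if the depth of $n_\iota$ tends to infinity. It then also equals the strong p-limit.

Both p-limits always exist. Indeed, eventual aliasing respects labels, successors and owners, and it preserves steadiness and stability of successors. The conditions (S1)–(S3) are inherited because each finite part of the limit is eventually present in $g_\iota$.

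Up to the sharing of $\bot$, these are the limits given by the simple partial order and the simple metric of [5]. Limits in the rigid metric of [4] are weak m-limits, since the rigid truncation at depth $d+1$ determines a graph up to depth $d$.

We write $g\twoheadrightarrow_p h$ if there is a reduction from $g$ to $h$ by pure steps in which all limits are strong p-limits.

## 3. Normal Graphs

### 3.1. Instances & Evaluation

A node may be copied many times during a reduction. We give each potential copy a name that does not depend on the order of the steps.

**Definition 3.1** (frames, instances). Frames and instances of a λ-graph are the finite terms formed as follows.

- $\top$ is a frame for the block $\top$.
- If $\varphi$ is a frame for $\mathsf{own}(n)$, then $\langle n,\varphi\rangle$ is an instance of $n$.
- If $\kappa$ is an instance of a $\lambda$-node $\ell$ and $\alpha$ is an instance of an $@$-node, then $\mathsf{open}(\kappa)$ and $\mathsf{call}(\alpha,\kappa)$ are frames for $\ell$. Their *parent* is the frame of $\kappa$.

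An instance has the symbol of its node. If $\varphi$ is a frame for $b$ and $\mathsf{own}(m)\sqsubseteq b$, we say that $m$ is *visible* from $\varphi$. We then write $m[\varphi]$ for $\langle m,\psi\rangle$, where $\psi$ is the frame for $\mathsf{own}(m)$ among $\varphi$ and its ancestors.

The successors of $\alpha=\langle n,\varphi\rangle$ are
$$\alpha.0=\mathsf{suc}_0(n)[\mathsf{open}(\alpha)]\ \text{ if $n$ is a $\lambda$-node},\qquad \alpha.i=\mathsf{suc}_i(n)[\varphi]\ \text{ otherwise.}$$

Suppose that $\alpha$ matches $\kappa$. If $\kappa$ is an instance of a $\lambda$-node $\ell$, we put
$$\mathsf{out}(\alpha,\kappa)=\mathsf{suc}_0(\ell)[\mathsf{call}(\alpha,\kappa)].$$
Otherwise $\mathsf{out}(\alpha,\kappa)$ is the successor of $\alpha$ or $\kappa$ specified as the result. All these expressions are undefined if the edge concerned is missing.

**Definition 3.2** (evaluation). Judgements $\alpha\Downarrow\nu$, with *subject* $\alpha$ and *value* $\nu$, are derived by the rules

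- (V) $\alpha\Downarrow\alpha$ if $\alpha$ is an introduction, or a variable whose frame is $\mathsf{open}(\kappa)$;
- (A) $\langle x,\mathsf{call}(\beta,\kappa)\rangle\Downarrow\nu$ if $x$ is a variable and $\beta.1\Downarrow\nu$;
- (R) $\alpha\Downarrow\nu$ if $\alpha.0\Downarrow\kappa$, the eliminator $\alpha$ matches $\kappa$, and $\mathsf{out}(\alpha,\kappa)\Downarrow\nu$;

together with one of the following rules for eliminators $\alpha$:

- (B) $\alpha\Downarrow\alpha$ if the rules (V), (A), (R) derive no $\alpha.0\Downarrow\kappa$ such that $\alpha$ matches $\kappa$;
- (L) $\alpha\Downarrow\alpha$ if $\alpha.0\Downarrow\mu$ and $\alpha$ does not match $\mu$.

We speak of *system B* and *system L* accordingly.

A derivation whose value is an introduction uses only (V), (A) and (R). It follows that, in either system, an instance has at most one derivation. Its *cost* is the number of rule applications in it; the side condition of (B) does not count. A value is always its own value, by (V), (B) or (L). Rule (B) occurs at most once in a derivation, namely for the value of the whole derivation.

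A *demand* is either a pair $(\alpha,i)$, which stands for $\alpha.i$, or the *root demand*, which stands for $r[\top]$ where $r$ is the root. A demand has no value if its edge is missing.

### 3.2. Berarducci & Lévy–Longo Graphs

The *home* of an instance is the home of its frame, where
$$\mathsf{home}(\top)=\top,\qquad \mathsf{home}(\mathsf{open}(\kappa))=\kappa,\qquad \mathsf{home}(\mathsf{call}(\alpha,\kappa))=\mathsf{home}(\alpha).$$

**Definition 3.3** (normal graphs). Fix a system. Let $\nu_{\langle\rangle}$ be the value of the root demand of $g$, and let $\nu_{\pi i}$ be the value of $(\nu_\pi,i)$, as far as these exist. The *normal graph* $\mathcal N(g)$ has the instances $\nu_\pi$ as nodes, the root $\nu_{\langle\rangle}$, the successors $\mathsf{suc}_i(\nu_\pi)=\nu_{\pi i}$, and $\mathsf{home}$ as its owner function.

For system B we call it the *Berarducci graph* $\mathcal B(g)$. For system L we call it the *Lévy–Longo graph* $\mathcal L(g)$.

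Thus two positions alias in $\mathcal N(g)$ iff their values are the same term.

**Lemma 3.4.** $\mathcal N(g)$ is a λ-graph.

*Proof.* The function $\mathsf{home}$ arranges $\top$ and the instances of $\lambda$-nodes in a tree, whose order we also write as $\sqsubseteq$. Call an instance or frame *coherent* if each of its subterms $\mathsf{call}(\alpha,\kappa)$ satisfies $\mathsf{home}(\kappa)\sqsubseteq\mathsf{home}(\alpha)$.

The home of the parent of a coherent frame is $\sqsubseteq$ the home of that frame. So if $\alpha$ is coherent, then $\alpha.i$ is coherent. Its home is $\sqsubseteq\alpha$ if $\alpha$ is an abstraction, and $\sqsubseteq\mathsf{home}(\alpha)$ otherwise.

By induction on derivations, the value $\nu$ of a coherent $\alpha$ is coherent and satisfies $\mathsf{home}(\nu)\sqsubseteq\mathsf{home}(\alpha)$. For rule (R), the induction hypothesis for the first premise is precisely what makes $\mathsf{call}(\alpha,\kappa)$ coherent.

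This gives (S1) and (S2), and shows that the homes of nodes are nodes or $\top$. Condition (S3) holds since a variable is a value only in an $\mathsf{open}$ frame. ∎

The *generic instance* $n^*$ of a node $n$ is the unique instance of $n$ that contains no $\mathsf{call}$. We have $n^*.i=\mathsf{suc}_i(n)^*$ and $\mathsf{home}(n^*)=\mathsf{own}(n)^*$, where $\top^*=\top$.

A node is *final*, in a given system, if $n^*\Downarrow n^*$. A redex is never final. A node is *meaningless* if $n^*$ has no value in system L; for λ-terms this means having no weak head normal form.

A *$\bot$-step* acts at a meaningless node by deleting all edges into it and discarding unreachable nodes. We write $g\twoheadrightarrow_\bot h$ if there is an admissible reduction from $g$ to $h$ by pure steps and $\bot$-steps.

**Lemma 3.5** (generic instances).

1. If $n^*$ has a derivation in which no subject is an instance of a redex, then $n$ is final.
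2. If $n$ is meaningless, then no instance of $n$ has a value in system L.

*Proof.* (1) We use induction on the derivation. The last rule is not (A), since $n^*$ contains no $\mathsf{call}$. If it were (R), the head of $n$ would be final by the induction hypothesis, so $n$ would be a redex. The remaining rules give $n^*\Downarrow n^*$.

(2) Let $\preceq$ be the least relation on frames and instances that contains $\top\preceq\top$, is compatible with the term constructors, and satisfies $\mathsf{open}(\kappa')\preceq\mathsf{call}(\beta,\kappa)$ whenever $\kappa'\preceq\kappa$. It relates only instances of the same node, and it is preserved by successors and by $\mathsf{out}$. Moreover, $n^*\preceq\alpha$ for every instance $\alpha$ of $n$.

We show by induction on derivations that if $\alpha'\preceq\alpha\Downarrow\nu$, then $\alpha'$ has a value $\nu'$, and that $\nu'\preceq\nu$ if $\nu'$ is an introduction. The case (V) is clear. In case (A), either $\alpha'$ is a value by (V), or the induction hypothesis applies.

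If $\alpha$ is an eliminator, then $\alpha'.0$ has a value $\mu'$ by the induction hypothesis. If $\alpha'$ does not match $\mu'$, rule (L) applies to $\alpha'$. Otherwise $\mu'$ is an introduction with the same symbol as the value of $\alpha.0$. So $\alpha$ was evaluated by (R), and the induction hypothesis applies to its second premise. ∎

**Lemma 3.6** (normal forms). $\mathcal B(g)$ has no redex, and $\mathcal B(g)=g$ if $g$ has no redex. Likewise, $\mathcal L(g)$ has no redex and no meaningless node, and $\mathcal L(g)=g$ if $g$ has neither.

*Proof.* An eliminator $\nu$ in $\mathcal N(g)$ is a value by (B) or (L), so it does not match its head. In system L its head exists and has smaller cost than $\nu$. So the chain of heads from any node of $\mathcal L(g)$ is finite and ends in a variable or an introduction. Hence (V) and (L) give a value to each generic instance of $\mathcal L(g)$.

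Conversely, let $g$ have no redex. By Lemma 3.5(1), every node whose generic instance has a value is final. In system L this covers all nodes if none is meaningless. In system B it shows that no eliminator matches the value of its head, so all nodes are final. In both cases $n\mapsto n^*$ is an isomorphism onto $\mathcal N(g)$. ∎

### 3.3. Locality

Nodes have no identity across a limit, but positions do. We therefore also evaluate in $\mathcal U(g)$, whose nodes are the positions of $g$. We call its instances and derivations *tree instances* and *tree derivations*. The *support* of the tree derivation of a demand is the finite set of positions that occur in the demand or the derivation, together with their prefixes.

**Lemma 3.7** (locality).

1. Replacing positions by the nodes they lead to maps the derivation of a tree instance to the derivation of its image in $g$, and one exists iff the other does. Two tree instances have the same image iff they are equal up to aliasing of positions.
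2. A tree derivation for $g$ is valid for every graph that contains its support with the same labels, provided that the side condition of (B), if used, holds there.

*Proof.* The map from positions to nodes preserves symbols, owners and the presence of edges. Hence it commutes with all operations of Section 3.1. Part (1) follows by induction, first for (V), (A), (R), and then for the full systems. For (2), the labels on a prefix-closed set of positions determine the owners of these positions, and the rules inspect nothing else. ∎

## 4. Invariance of Normal Graphs

Throughout this section we fix one of the two systems. A *step* is a pure step or, in the case of system L, also a $\bot$-step.

### 4.1. Single Steps

**Lemma 4.1** (single steps). Let $g\to h$ be a step that acts at $n$.

1. $\mathcal N(h)=\mathcal N(g)$.
2. Let $D$ be the root demand, or a demand built from nodes common to $g$ and $h$. If $D$ has a value in $g$, then it has a value with the same symbol in $h$, and its cost does not increase. If the cost stays the same, the two derivations are identical and have no instance of $n$ as a subject.
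3. A common node that is final in $g$ is final in $h$.

*Proof.* For a $\bot$-step, no derivation has an instance of $n$ as a subject, by Lemma 3.5(2). So the instances of $h$ have the same derivations in both graphs, and all three claims follow.

Consider a pure step, with the notation of Definition 2.2. Let $h^+$ be the result before unreachable nodes are discarded. We call the nodes of $g$ *old*. In $h^+$ we consider only frames in which $n$ does not occur, and instances $\langle p,\varphi\rangle$ with such a frame; here $p=n$ is allowed. This includes all frames and instances of $h$.

*The translation.* We map these frames and instances to frames and instances of $g$ by
$$T\top=\top,\qquad T\,\mathsf{open}(\kappa)=\mathsf{open}(T\kappa),\qquad T\,\mathsf{call}(\alpha,\kappa)=\mathsf{call}(T\alpha,T\kappa),$$
$$T\langle m,\varphi\rangle=\langle m,T\varphi\rangle\ \text{ for old } m,\qquad T\langle m',\varphi\rangle=\langle m,\tilde\varphi\rangle\ \text{ for copies } m',$$
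where
$$\tilde\varphi=\begin{cases}\mathsf{call}(\langle n,T\varphi\rangle,\;v[T\varphi])&\text{if $\varphi$ is a frame for $\mathsf{own}(n)$},\\ T\varphi&\text{if $\varphi$ is a frame for a copied block.}\end{cases}$$
So $T$ reads a copy as the original node inside the call that the step has performed. It preserves symbols, and it is the identity on terms built from old nodes. A direct induction shows that it commutes with $\mathsf{home}$.

*The translation is injective.* We use induction on the common image. The case of frames is immediate. Call an instance $\langle m',\varphi\rangle$ *special* if $\mathsf{own}(m)=v$, and call all other instances *plain*. Suppose that two instances, with frames $\varphi$ and $\psi$, have the same image.

- If both are special, then $T\varphi=T\psi$. So $\varphi=\psi$, and the instances are equal.
- If both are plain, then again $\varphi=\psi$. Their nodes have the same original and the same owner. As a plain copy is owned by a copied block, the nodes are equal.
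- If the first is plain and the second is special, then $T\varphi=\mathsf{call}(\langle n,T\psi\rangle,v[T\psi])$. So $\varphi=\mathsf{call}(\beta,\kappa)$ with $T\beta=T\langle n,\psi\rangle$. By the induction hypothesis $\beta=\langle n,\psi\rangle$. This is impossible, since $n$ does not occur in $\varphi$.

*Edges.* For possibly undefined instances of $g$, write $\gamma\rightsquigarrow\gamma'$ if one has a value iff the other has, and in that case the values are equal and $\gamma$ costs at least as much as $\gamma'$. We call this *strict* if the cost is larger whenever it is defined.

On frames for old blocks, $T$ commutes with taking parents. Hence, if $\varphi$ is such a frame and $p$ is old and visible from it,
$$p[T\varphi]=T(p[\varphi]).\tag{a}$$

Next, suppose that the step is a β-step, that $\tilde\varphi$ is defined, and that $p$ is visible from $\tilde\varphi$. We claim that
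$$p[\tilde\varphi]\rightsquigarrow T(p^\circ[\varphi]).\tag{b}$$
Let $\varphi_0$ be the frame for $\mathsf{own}(n)$ among $\varphi$ and its ancestors. The chain of ancestors of $\tilde\varphi$ consists of the frames $\tilde\psi$, for $\psi$ from $\varphi$ up to $\varphi_0$, followed by the frames in the chain of $T\varphi_0$ for the blocks $\sqsubseteq\mathsf{own}(v)$. There are three cases.

- If $p$ is copied, the two sides of (b) are equal by the definition of $T$.
- If $p$ is outside the scope of $v$, both sides equal $p[T\varphi_0]$, by (a).
- If $p$ is a variable bound by $v$, the left side is $\langle p,\tilde\varphi_0\rangle$. Rule (A) passes from it to $a[T\varphi_0]$, which equals $T(a[\varphi])$ by (a).

Finally, let $\varphi$ be a frame for $\mathsf{own}(n)$. The head of $\langle n,T\varphi\rangle$ is the introduction $v[T\varphi]$, which it matches. So only (R) can evaluate it. Using (b) for a β-step and (a) for a selector, we obtain
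$$T\langle n,\varphi\rangle\rightsquigarrow T(t[\varphi])\quad\text{strictly.}\tag{c}$$
In particular, $T\langle n,\varphi\rangle$ has no value if $t=n$ or $t$ is undefined.

Each of the operations $\alpha.i$ and $\mathsf{out}(\alpha,\kappa)$ follows one edge. We apply (a) if the source of that edge is old and (b) if it is a copy, and then (c) if the edge has been redirected or deleted. This gives, for instances of $h$,
$$(T\alpha).i\rightsquigarrow T(\alpha.i),\qquad \mathsf{out}(T\alpha,T\kappa)\rightsquigarrow T\,\mathsf{out}(\alpha,\kappa),\tag{d}$$
and likewise for the root demand. The relation is strict for redirected edges.

*Evaluation.* Let $\alpha$ be an instance of $h$. We claim that $\alpha$ has a value iff $T\alpha$ has one, that $T$ maps the one value to the other, and that $T\alpha$ costs at least as much as $\alpha$.

The translation preserves symbols. For the variables of $h$ it also preserves whether the frame is an $\mathsf{open}$ or a $\mathsf{call}$, since their instances are plain. By (d), each premise needed for $T\alpha$ is related by $\rightsquigarrow$ to the translation of the corresponding premise for $\alpha$.

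One direction of the claim now follows by induction on the cost of $\alpha$, and the other by induction on the cost of $T\alpha$. We carry out both inductions first for (V), (A), (R) alone. This shows that the side condition of (B) holds for $\alpha$ iff it holds for $T\alpha$. We then repeat them for the full system.

*Conclusion.* By the claim and (d), $T$ maps each $\nu_\pi$ of $h$ to the $\nu_\pi$ of $g$, and one exists iff the other does. Since $T$ is injective and preserves symbols and homes, this proves (1). Part (3) follows from $Tm^*=m^*$ and injectivity.

The first half of (2) follows from the claim and (d). If the derivation in $h$ follows a redirected edge, its cost is strictly smaller than that in $g$. If it does not, it contains only old nodes other than $n$, and it is also the derivation in $g$. ∎

### 4.2. Limits

Fix an admissible reduction $(g_\iota)_{\iota\le\delta}$. A finite prefix-closed set $Q$ of positions of $g_{\iota_0}$ is *frozen from* $\iota_0$ if no step from $\iota_0$ onwards acts at a node that a position in $Q$ leads to.

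In that case, all $g_\iota$ with $\iota_0\le\iota\le\delta$ contain $Q$, with the same labels and the same aliasing. For steps this holds because a step does not change paths that avoid the node at which it acts. For limits it follows from (L1)–(L3).

**Lemma 4.2** (persistence). Let $D$ be the root demand, or a demand $(\alpha,i)$ where $\alpha$ is a tree instance whose positions lie in a set frozen from $\iota_0$. Suppose that $D$ has a value in $g_{\iota_0}$. Then it has a value with the same symbol in every later $g_\iota$.

If $\delta>\iota_0$ is a limit ordinal, then from some $\iota_1<\delta$ onwards the tree derivation of $D$ is the same in all $g_\iota$, including $g_\delta$, and its support is frozen from $\iota_1$.

*Proof.* We show by induction on $\gamma$ that $D$ has a value with the same symbol in $g_\gamma$, and that for $\iota_0\le\iota\le\gamma$ its cost in $g_\gamma$ is at most its cost in $g_\iota$. We also show that if these costs are equal, then the tree derivations coincide and no step between $\iota$ and $\gamma$ acts on the support.

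At a successor, the image of $\alpha$ is the same term before and after the step, because its positions are frozen. So Lemmas 4.1(2) and 3.7(1) apply.

At a limit $\gamma$, the cost is eventually constant below $\gamma$, being a non-increasing sequence of natural numbers. Hence the tree derivation is eventually constant and its support consists of stable positions. By (L3) and (L1), $g_\gamma$ contains the support with the same labels.

By Lemma 3.7(2), it remains to check the side condition of (B). If it failed in $g_\gamma$, a finite derivation by (V), (A), (R) would witness this. By (L1), that derivation would eventually be valid in $g_\iota$, where the side condition holds. This contradiction completes the induction. The second statement of the lemma is the case $\gamma=\delta$. ∎

**Theorem 4.3** (invariance). If $g\twoheadrightarrow_p h$, then $\mathcal B(g)=\mathcal B(h)$. If $g\twoheadrightarrow_\bot h$, then $\mathcal L(g)=\mathcal L(h)$.

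*Proof.* We use induction on the length $\delta$ of the reduction. Successors are covered by Lemma 4.1(1). Let $\delta$ be a limit, and let $G$ be the common normal graph of all $g_\iota$ with $\iota<\delta$. We compute the values $\nu_\pi$ as tree instances.

We show by induction on the length of $\pi$ that $\pi$ is a position of $G$ iff it is a position of $\mathcal N(g_\delta)$. In that case we also show that, from some index onwards, $\nu_\pi$ is the same in all $g_\iota$ including $g_\delta$, and that its positions lie in a frozen set.

We may assume that all proper prefixes of $\pi$ are positions of both graphs. By the induction hypothesis, the demand $D$ that defines $\nu_\pi$ is eventually constant and of the form required in Lemma 4.2. If $\pi$ is a position of $G$, that lemma gives all we need.

Conversely, suppose that $D$ has a value $\mu$ in $g_\delta$. By (L1), the support of its derivation is eventually present in $g_\iota$ with the same labels. If (B) is not used, the derivation is eventually valid in $g_\iota$, so $\pi$ is a position of $G$. This settles system L.

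If (B) is used, we are in system B and $g_\delta$ is a strong p-limit. So the support consists of stable positions, and it is frozen from some $\iota_0<\delta$. Suppose that the side condition for $\mu$ failed in $g_{\iota_0}$. Then the demand $(\mu,0)$ would have a value there that $\mu$ matches. By Lemma 4.2 it would have such a value in $g_\delta$, contradicting the use of (B). Hence the derivation is valid in $g_{\iota_0}$, and $\pi$ is a position of $G$. This completes the inner induction.

Now take two positions $\pi,\pi'$ of $G$. For large $\iota$, the tree instances $\nu_\pi$ and $\nu_{\pi'}$ are the same in $g_\iota$ and $g_\delta$, and their positions lie in one frozen set. These terms and the labels on that set determine the labels of $\pi$ and $\pi'$ in the normal graph. By Lemma 3.7(1), the aliasing on that set determines whether $\pi$ and $\pi'$ alias in the normal graph. Hence $\mathcal N(g_\delta)=G$. ∎

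## 5. Normalisation & Confluence

It remains to reach the normal graph by reduction. Fix a system, and call a position of $g$ *settled* if all nodes along it, including the last, are final.

If $\pi$ is settled and leads to $m$, then $\nu_\pi=m^*$. So settled positions are positions of $\mathcal N(g)$, and they have the same labels and aliasing in $g$ and in $\mathcal N(g)$. No step acts at a final node. By Lemma 4.1(3), settled positions therefore stay settled along finite reductions.

A position is *next* if all its proper prefixes are settled. We use this term also when its last edge is missing.

**Lemma 5.1** (progress). Let $\pi$ be next in $g$.

1. If $\pi$ is a position of $\mathcal N(g)$, then finitely many pure steps make it settled.
2. If $\pi$ is a position of $g$ but not of $\mathcal L(g)$, then it leads to a meaningless node.
3. If $\pi$ is a position of $g$ but not of $\mathcal B(g)$, then finitely many pure steps produce a redex at $\pi$.

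Here (2) refers to system L and (3) to system B.

*Proof.* The demand $D$ that defines $\nu_\pi$ is the root demand or consists of a generic instance and an index. It stands for $m^*$, where $m$ is the node at $\pi$. This gives (2).

For (1), as long as some subject in the derivation of $D$ is an instance of a redex, contract that redex. By Lemma 4.1(2) the cost decreases, so this process stops. The node then found at $\pi$ is final by Lemma 3.5(1).

For (3), $m^*$ has no value. So $m$ is an eliminator to which (B) does not apply, that is, it matches the value of $(m^*,0)$. Suppose that $m$ is not a redex. Then its head is not final, so by Lemma 3.5(1) the derivation of $(m^*,0)$ has an instance of some redex as a subject. Contracting that redex leaves $m$ at $\pi$. By Lemma 4.1(2), it preserves the symbol of the value and decreases the cost. So after finitely many such steps $m$ is a redex. ∎

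**Theorem 5.2** (confluence of the pure calculus). Every λ-graph $g$ satisfies $g\twoheadrightarrow_p\mathcal B(g)$ by a reduction of length at most $\omega$. If $g\twoheadrightarrow_p h$, then $h\twoheadrightarrow_p\mathcal B(g)$. Hence $\twoheadrightarrow_p$ is confluent, and $\mathcal B(g)$ is the only normal form of $g$.

*Proof.* Enumerate all finite sequences of indices so that each occurs infinitely often, and process them in turn. Skip $\pi$ unless it is a position of the current graph and is next. If it is a position of $\mathcal B(g)$, settle it by Lemma 5.1(1). Otherwise apply Lemma 5.1(3) and contract the redex at $\pi$. By Lemma 4.1(1), the Berarducci graph does not change along the way.

By induction on its length, every position of $\mathcal B(g)$ is eventually settled. It is therefore stable, with the right label and aliasing.

Any other sequence has a shortest prefix $\pi$ that is not a position of $\mathcal B(g)$. This prefix is eventually next. Either its last edge is missing at some later point and then stays missing, or steps act at $\pi$ infinitely often. In neither case is $\pi$ stable.

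So the strong p-limit is $\mathcal B(g)$. If only finitely many steps are made, the last graph is $\mathcal B(g)$ for the same reasons. The remaining claims follow from Theorem 4.3 and Lemma 3.6. ∎

**Theorem 5.3** (confluence in every admissible mode). Every λ-graph $g$ reduces to $\mathcal L(g)$ by pure steps and $\bot$-steps, either in finitely many steps or in $\omega$ steps with a strong m-limit. Finitely many steps suffice if $\mathcal L(g)$ is finite. If $g\twoheadrightarrow_\bot h$, then $\mathcal L(h)=\mathcal L(g)$.

Hence the calculus with $\bot$-steps is confluent under weak and strong m-convergence and under weak and strong p-convergence. In each of these modes, $\mathcal L(g)$ is the only normal form of $g$.

*Proof.* We proceed in stages $d=0,1,\dots$ At stage $d$ we treat the finitely many positions of length $d$ of the current graph, all of which are next. We settle those that are positions of $\mathcal L(g)$, by Lemma 5.1(1). We then remove the others by $\bot$-steps, using Lemma 5.1(2).

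After stage $d$, the graph agrees with $\mathcal L(g)$ up to depth $d$, and all later steps act at depth greater than $d$. So $\mathcal L(g)$ is the last graph or the strong m-limit. If $\mathcal L(g)$ has $k$ nodes, any graph that agrees with it up to depth $k$ is equal to it, so the reduction ends with stage $k$.

A strong m-limit is a limit in each of the four modes. The remaining claims thus follow from Theorem 4.3 and Lemma 3.6. ∎

Theorem 5.3 also gives uniqueness of normal forms for the rigid metric of [4], since its limits are admissible.

For productive programs, neither $\bot$-steps nor partial limits are needed.

**Corollary 5.4.** If $\mathcal B(g)$ has no missing edge, then pure reductions from $g$ are confluent under strong m-convergence.

*Proof.* Strong m-limits are strong p-limits, so every reduct has the Berarducci graph $\mathcal B(g)$. Apply the stagewise construction above to the reduct, in system B. Since $\mathcal B(g)$ has no missing edge, only Lemma 5.1(1) is needed. ∎

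Calculi with `letrec` often allow sharing to be changed freely. Call a step from $g$ to $h$ with $\mathcal U(g)=\mathcal U(h)$ a *resharing step*, and regard it as acting at no node.

**Corollary 5.5** (resharing). The calculus of Theorem 5.3 remains confluent in all four modes if resharing steps are added, and $\mathcal U(\mathcal L(g))$ is invariant under its admissible reductions.

*Proof.* A resharing step changes no tree derivation. So the proofs of Lemma 4.2 and Theorem 4.3 remain valid when their statements about aliasing are dropped. They show that the positions and labels of $\mathcal L(g)$ are invariant. By Theorem 5.3, two reducts of $g$ reduce to graphs with the same unravelling, and one resharing step joins these. ∎

## 6. Finite Representations of Transfinite Reductions

Theorem 5.3 shows that a finite normal form is always reached in finitely many steps. Under m-convergence, the same holds for every finite result of a pure reduction, whether normal or not. For first-order terms this is due to Lucas [15].

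**Lemma 6.1** (continuity of steps). Let $g\to h$ be a pure step at position $\pi$. If $g'$ agrees with $g$ up to depth $d+|\pi|+3$, then $g'$ has a redex at $\pi$, and contracting it gives a graph that agrees with $h$ up to depth $d$.

*Proof.* Each node of $h$ is a node of $g$ or a copy of one, which we call its original. Following an edge in $h$ either follows an edge between originals, or jumps to a node whose original has depth at most $|\pi|+2$ in $g$. So the nodes at depth at most $d$ in $h$ have originals at depth at most $d+|\pi|+2$.

Whether such an original lies in the scope of the head, and which level its copy has, is determined by the blocks above it and above the redex. These blocks lie on the shortest paths to the two nodes. Hence the construction of $h$ up to depth $d$ inspects only a part of $g$ on which $g'$ agrees. ∎

**Theorem 6.2** (finite compression). If $g$ reduces to a finite graph $h$ by pure steps, and all limits in the reduction are weak m-limits, then $g$ reduces to $h$ in finitely many pure steps.

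*Proof.* Take such a reduction of least length, and suppose that this length is $\delta+k$ with $\delta$ a limit ordinal and $k$ finite.

Any graph that agrees with $h$ up to a sufficiently large depth is equal to $h$. By $k$ applications of Lemma 6.1, there is an $e$ such that every graph that agrees with $g_\delta$ up to depth $e$ reduces to $h$ in $k$ steps. Some $g_\iota$ with $\iota<\delta$ is such a graph. This gives a reduction of length $\iota+k<\delta$, a contradiction. ∎

## 7. Graph Reduction vs. Term Reduction

In this section we assume that there are no selectors and that all constructors are nullary. A λ-graph $g$ then unravels to a possibly infinite λ-term $\mathsf{term}(g)$, in which missing edges become $\bot$.

Recall how the two classical trees of a term $M$ are obtained from its weak head reduction. If that reduction has infinitely many steps at the root, the *Berarducci tree* of $M$ is $\bot$. Otherwise we take the term after the last root step, or $M$ itself if there is none, keep its root symbol, and continue with its immediate subterms.

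The *Lévy–Longo tree* is obtained in the same way, except that it is $\bot$ whenever $M$ has no weak head normal form. A weak head normal form is an abstraction, or a variable or constant applied to finitely many arguments.

**Theorem 7.1** (unravelling). $\mathsf{term}(\mathcal B(g))$ is the Berarducci tree of $\mathsf{term}(g)$, and $\mathsf{term}(\mathcal L(g))$ is its Lévy–Longo tree.

*Proof.* We read back an instance $\alpha=\langle n,\varphi\rangle$ as a term $[\![\alpha]\!]$. Take the term at $n$ and substitute for the variable of each block above $n$ according to the corresponding frame in the chain of $\varphi$. For $\mathsf{open}(\kappa)$ substitute a fresh variable $x_\kappa$, and for $\mathsf{call}(\beta,\kappa)$ substitute $[\![\beta.1]\!]$. This is well defined because $\beta.1$ is smaller than $\alpha$. Undefined instances are read back as $\bot$.

For an application we have $[\![\alpha]\!]=[\![\alpha.0]\!]\,[\![\alpha.1]\!]$, and for an abstraction $[\![\kappa]\!]=\lambda x_\kappa.[\![\kappa.0]\!]$. Moreover, $[\![\mathsf{out}(\alpha,\kappa)]\!]$ is the contractum of $[\![\kappa]\!]\,[\![\alpha.1]\!]$. Thus (A) does not change the term. Rule (R) reduces the function part to an abstraction by weak head steps and then performs a root step.

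It follows that an instance with a value in system L reads back to a term with a weak head normal form. The converse follows by lexicographic induction on the number of weak head steps, the length of the left spine of the term, and the size of the instance. Rule (A) decreases the third component, passing to the function part decreases the first or the second, and passing to $\mathsf{out}$ decreases the first.

In particular, $\alpha.0$ evaluates to an abstraction iff $[\![\alpha.0]\!]$ reduces to one by weak head steps. So, in system B, successive uses of (R) correspond exactly to the root steps of $[\![\alpha]\!]$. Between two of them, (A) can be used only finitely often.

In both systems, therefore, $\alpha$ has a value iff the corresponding tree of $[\![\alpha]\!]$ is not $\bot$, and the value reads back to the term after the last root step. Its successors read back to the immediate subterms. A variable $x_\kappa$ arises from a value whose home is $\kappa$. The theorem follows by induction on positions. ∎

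Consider infinitary β-reduction on terms, together with the rule that replaces root-active subterms by $\bot$. In this calculus every term reduces to its Berarducci tree, and reduction preserves that tree [12].

Theorems 4.3, 5.2 and 7.1 therefore relate the two calculi in both directions. If $g\twoheadrightarrow_p h$, then $\mathsf{term}(g)$ and $\mathsf{term}(h)$ have a common reduct. If $\mathsf{term}(g)$ reduces to $M$, then $g\twoheadrightarrow_p h$ for some $h$ such that $M$ reduces to $\mathsf{term}(h)$, namely $h=\mathcal B(g)$.

## 8. Necessity of the Hypotheses

**Example 8.1** (weak p-convergence needs $\bot$-steps). Let $I=\lambda z.z$, and consider
$$\mathsf{letrec}\; f=\lambda x.\,(I\,f)\,x\;\mathsf{in}\; f\,c .$$
It has the reduction $f\,c\to(I\,f)\,c\to f\,c\to\cdots$, whose weak p-limit is $\bot\,c$. This graph has no redex.

If we first contract $I\,f$ in the body of $f$, we obtain $\mathsf{letrec}\;f=\lambda x.\,f\,x\;\mathsf{in}\;f\,c$. Both redexes of this graph reproduce it, so it is its own only reduct under weak convergence. Hence pure steps alone are not confluent under weak p-convergence.

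**Example 8.2** (the rigid partial order). The limit inferior in the rigid order of [4] keeps a node only if its set of acyclic positions is eventually constant. This violates (L3). Let $c$ be a single shared node in
$$\mathsf{letrec}\; r=\lambda x.\,s(r\,x)\;\mathsf{in}\;\mathsf{pair}(c,\;r\,c).$$

Contracting the outer call repeatedly gives the graphs $\mathsf{pair}(c,s^k(r\,c))$. The node $c$ has the acyclic positions $\langle0\rangle$ and $\langle1,0,\dots,0,1\rangle$, where the latter has $k$ zeros. These sets differ for different $k$, whereas each $s$-node keeps its only position. So the rigid limit inferior is $\mathsf{pair}(\bot,s^\omega)$.

Contracting the call inside $r$ repeatedly turns its body into $s^{2^k}(r\,x)$. This sequence converges in the rigid metric, and hence in the rigid order [4, §7], to $\mathsf{pair}(c,(\lambda x.\,s^\omega)\,c)$. One further step gives $\mathsf{pair}(c,s^\omega)$.

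Both results are normal forms, with or without $\bot$-steps. So the rigid order does not give unique normal forms, even for a productive program.

## 9. Conclusions & Future Work

The failure of confluence in the cyclic λ-calculus is a consequence of stopping after finitely many steps. Once limits are admitted, every program determines a single normal form, including the sharing in it. In the calculus with $\bot$-steps the choice among admissible modes of convergence does not affect that normal form. It is enough that limits keep what reduction leaves alone and add nothing new.

Our results have three limitations. First, scopes are part of the graph and are inherited by copies; we do not treat calculi that recompute scopes during reduction. Second, pattern matching is provided by selectors, and we do not treat arbitrary orthogonal higher-order rules. Third, Section 7 compares graphs and terms through their normal forms, and does not show that each graph reduction unravels to a term reduction with the same endpoint. The arguments of Sections 4.2 and 5 depend on the rules only through Section 3 and Lemma 4.1, which suggests how the second limitation might be removed.
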